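\documentclass{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{extended}{Theorem \ref{thm:main} Extended}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\Sph}{\mathbb{S}^{d-1}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\ind}{\mathbf{1}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\aff}{aff}
\DeclareMathOperator{\diam}{diam}

\title{\textbf{A Gumbel law for the covering radius\\ of flats spanned by random points}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Take $n$ independent points with a continuous density in a convex body $\Omega\subset\R^d$, and let $\rho_n$ be the largest distance from a point of $\Omega$ to the union of the $j$-flats they span. We prove that $\rho_n^{d-j}$, suitably centred and scaled, has a Gumbel limit for every $1\le j\le d-1$, every convex body and every such density. The centring is determined by an explicit integral, and it is the same as for equally many independent flats. This solves two open problems of Werman, who found the first-order asymptotics. The main tool is an estimate with small relative error for the probability that finitely many balls are missed by all spanned flats. We evaluate the second-order term for balls and for lines in polytopes, where it contains $\log\log\log n$. For lines we also answer Werman's question on the location of the least covered points.
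\end{abstract}

\tableofcontents

\section{Introduction}

\paragraph{Aim of the article:}
Fix integers $d\ge2$ and $1\le j\le d-1$, and write
\[
m=j+1,\qquad k=d-j,\qquad N=\binom nm .
\]
Let $\Omega\subset\R^d$ be a convex body, that is, a compact convex set with interior points. Let $X_1,X_2,\dots$ be independent random points with a density $f$ which is continuous on $\Omega$ and vanishes outside $\Omega$. For a non-empty set $I\subset[n]=\{1,\dots,n\}$ put $F_I=\aff(X_i:i\in I)$. The $N$ flats $F_I$ with $|I|=m$ almost surely have dimension $j$. Their \emph{covering radius} is
\[
\rho_n=\max_{x\in\Omega}\ \min_{|I|=m}\dist(x,F_I).
\]
We call this the \emph{spanned model}. In the \emph{independent model} the flats are replaced by $N$ independent copies of $F_{[m]}$, and the covering radius is denoted by $\rho_n^{\rm ind}$. We determine the limit distributions of $\rho_n$ and $\rho_n^{\rm ind}$.

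\paragraph{Background on random coverings:}
Janson \cite{Jan86} proved a Gumbel law for coverings by small independent convex sets. Neighbourhoods of flats cross the whole body, so his theorem does not apply to them. Chenavier and Hemsley \cite{CH16} found the extreme value laws of the inradius in the stationary isotropic Poisson line tessellation. Broman and Mussini \cite{BM} obtained Gumbel fluctuations for covering well separated discrete sets by Poisson cylinders. D\"oring, de Jonge and Yang \cite{DJY} found the order of the radius needed to cover a cube by random cylinders. In these works the covering sets are independent.

In the spanned model, the number of flats hitting a given ball is a $U$-statistic of order $m$. Poisson approximation for such counts goes back to Silverman and Brown \cite{SB78}; see \cite{DST16} for general bounds. Those bounds have additive errors, which are too large for the small probabilities that govern $\rho_n$.

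The closest work is that of Werman \cite{Wer26}. He showed that $n^m\rho_n^k/\log n$ converges almost surely to a constant determined by the minimum $h_*$ over $\Omega$ of the \emph{profile}
\[
h(x)=\lim_{r\to0}r^{-k}\,\P\big(\dist(x,F_{[m]})\le r\big).
\]
For Lipschitz densities he bounded the relative error by $O(\log\log n/\log n)$. He posed the following questions.
\begin{itemize}
\item \emph{Open Problem 8.} For uniform points, do all minimizers of $h$ lie on $\partial\Omega$?
\item \emph{Open Problem 9.} Are there constants $\theta_n$ such that $\frac{h_*}{m!}n^m(\rho_n^{\rm ind})^k-\frac{md}{k}\log n-\theta_n$ converges in distribution, and what is the limit?
\item \emph{Open Problem 10.} Does the spanned model have the same second-order term and limit law? In particular, do clumps of flats with common points change them when $j<d/2$?
\end{itemize}

\paragraph{Description of the results:}
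The following theorem solves Problems 9 and 10. Its extended version, which specifies $\theta_n$, is in Section \ref{sec:summary}.

\begin{theorem}[Main result, short version]\label{thm:main}
There is a deterministic sequence $\theta_n=o(\log n)$ such that, for every $s\in\R$,
\[
\lim_{n\to\infty}\P\Big(\frac{h_*}{m!}\,n^m\rho_n^k-\frac{md}{k}\log n-\theta_n\le s\Big)=\exp(-e^{-s}).
\]
The same holds for $\rho_n^{\rm ind}$, with the same sequence $\theta_n$.
\end{theorem}

No smoothness of $\partial\Omega$, positivity of $f$ or condition on the minimizers of $h$ is needed. The geometry affects $\theta_n$, but not the limit law. For example, for lines spanned by uniform points in the plane,
\[
\theta_n=\begin{cases}
-\log\log n+\log\frac{35}{432\pi^2}+o(1)&\text{in the unit disc},\\[2pt]
-\frac32\log\log n-\log\log\log n+\text{const}+o(1)&\text{in every convex polygon}.
\end{cases}
\]
We also answer Problem 8 affirmatively for $j=1$, in all dimensions and for all convex bodies. We do not settle that problem for $j\ge2$.

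The proof uses Pickands' idea \cite{Pic69} of discretizing at the scale of a single extreme and refining the grid afterwards. The form of the centring is the one predicted by Aldous' Poisson clumping heuristic \cite{Ald89}.

\paragraph{Outline of the paper:}
Section \ref{sec:flats} studies the distribution of one spanned flat. Section \ref{sec:vacancy} shows that finite sets have asymptotically the same vacancy probabilities in both models. Section \ref{sec:grid} treats the covering of a fine grid, and the main theorem is deduced in Section \ref{sec:summary}. Sections \ref{sec:ball} and \ref{sec:lines} contain the applications to balls and to lines.

\section{Spanned flats}\label{sec:flats}

\subsection{Definitions and basic properties}

We write $B(x,r)$ for the closed ball, $[A]$ for the set of $j$-flats hitting $A$, $\kappa_i$ for the volume of the unit ball of $\R^i$, and $\omega_i=i\kappa_i$. Positive constants $c,C$ may change from line to line. They depend on $d,j,\Omega,f$ and on parameters declared to be fixed.

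Let $G$ be the Grassmannian of $j$-dimensional linear subspaces, with Haar probability measure $\mathrm dL$. For $L\in G$, let $x_L$ be the orthogonal projection of $x$ onto $L^\perp$. Let $\sigma_L$ be the surface measure on $\Sph\cap L^\perp$, which is counting measure if $k=1$.

By the affine Blaschke--Petkantschin formula \cite[Theorem 7.2.7]{SW}, the distribution $\nu$ of $F_{[m]}$ is
\begin{equation}\label{eq:nu}
\nu(\cdot)=\int_G\int_{L^\perp}\ind\{y+L\in\cdot\}\,\psi(y+L)\dd y\dd L,
\end{equation}
where
\begin{equation}\label{eq:psi}
\psi(E)=\frac{\omega_{k+1}\cdots\omega_d}{\omega_1\cdots\omega_j}\int_{E^m}\big(j!\,\Delta(x_1,\dots,x_m)\big)^k\prod_{i=1}^mf(x_i)\dd x_1\cdots\dd x_m
\end{equation}
and $\Delta$ is the $j$-dimensional volume of the convex hull. The function $\psi$ is bounded and vanishes outside $[\Omega]$.

For $x\in\Omega$ define an even measure on $\Sph$ by
\[
\tau_x(\cdot)=\int_G\psi(x+L)\,\sigma_L(\cdot)\dd L,
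\]
and put
\begin{equation}\label{eq:halpha}
h(x)=\kappa_k\int_G\psi(x+L)\dd L,\qquad
\alpha(x)=\frac1{2^dd!}\int|\det(u_1,\dots,u_d)|\,\tau_x(\mathrm du_1)\cdots\tau_x(\mathrm du_d).
\end{equation}
Lemma \ref{lem:balls}(a) shows that this $h$ is the profile from the introduction. For a finite set $S\subset\R^d$ containing $0$, put
\[
\Phi_x(S)=\int\max_{v\in S}\langle v,u\rangle\,\tau_x(\mathrm du).
\]

\begin{lemma}[Continuity and non-degeneracy]\label{lem:basic}
We have
\begin{equation}\label{eq:osc}
\lim_{r\to0}\ \sup_{x\in\Omega}\int_G\sup_{|z|\le r}|\psi(x+z+L)-\psi(x+L)|\dd L=0.
\end{equation}
The map $x\mapsto\tau_x$ is continuous in total variation. The functions $h$ and $\alpha$ are continuous and strictly positive on $\Omega$, and
\begin{equation}\label{eq:nondeg}
\Phi_x(\{0,v\})=\frac12\int|\langle v,u\rangle|\,\tau_x(\mathrm du)\ge c|v|,\qquad x\in\Omega,\ v\in\R^d.
\end{equation}
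\end{lemma}

\begin{proof}
Fix $x\in\Omega$. For measurable $g\ge0$, polar coordinates give
\begin{equation}\label{eq:polar}
\int_G\int_{x+L}g(z)|z-x|^k\dd z\dd L=\frac{\omega_j}{\omega_d}\int_{\R^d}g(z)\dd z.
\end{equation}
Taking $g=\ind_{\partial\Omega}$, we see that for almost every $L$ the flat $E=x+L$ meets $\partial\Omega$ in a set of $j$-dimensional measure zero. The function $\psi$ is continuous at every such $E$. Indeed, flats converging to $E$ can be written as $g_iE$ with rigid motions $g_i\to\mathrm{id}$. Then $f(g_iz)\to f(z)$ for almost every $z\in E$, and dominated convergence applies in \eqref{eq:psi}.

Consequently, the integral in \eqref{eq:osc} tends to zero along any sequences $x_i\to x$ and $r_i\to0$. Compactness of $\Omega$ gives \eqref{eq:osc}, and the continuity statements follow.

Taking $g=f$ in \eqref{eq:polar} shows that $\psi(x+L)>0$ for a set of $L$ of positive measure, so $\tau_x\ne0$. Since $\psi$ is bounded, $\tau_x$ is absolutely continuous with respect to spherical Lebesgue measure. Hence $h(x)$, $\alpha(x)$ and $\Phi_x(\{0,v\})$ for $v\neq0$ are positive. Compactness gives \eqref{eq:nondeg}.
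\end{proof}

\subsection{Flats hitting small balls}

Put $h_r(x)=r^{-k}\nu([B(x,r)])$.

\begin{lemma}[Hitting probabilities]\label{lem:balls}
\leavevmode
\begin{itemize}
\item[(a)] As $r\to0$, we have $h_r\to h$ uniformly on $\Omega$, and $\int_\Omega|h_r-h|^2\dd x\le Cr$.
\item[(b)] Fix $R>0$. As $r,\varepsilon\downarrow0$,
\[
\nu\Big(\bigcup_{v\in S}[B(x+\varepsilon rv,r)]\Big)=r^k\big(h_r(x)+\varepsilon\Phi_x(S)+o(\varepsilon)\big),
\]
uniformly in $x\in\Omega$ and in finite sets $S$ with $0\in S\subset B(0,R)$.
\item[(c)] For all sufficiently small $r$ and all distinct $x,y\in\Omega$,
\begin{align}
\nu([B(x,r)]\cap[B(y,r)])&\le Cr^k\,(r/|x-y|)^k,\label{eq:cap}\\
\nu([B(y,r)]\setminus[B(x,r)])&\ge cr^k\min(1,|x-y|/r).\label{eq:minus}
\end{align}
\end{itemize}
\end{lemma}

\begin{proof}
Fix $A>0$. Let $\mathcal H\subset[B(x,Ar)]$ be a Borel set of flats, and let $V_L$ be the $k$-dimensional volume of $\{y\in L^\perp:y+L\in\mathcal H\}$. By \eqref{eq:nu} and \eqref{eq:osc},
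\begin{equation}\label{eq:freeze}
\nu(\mathcal H)=\int_G\psi(x+L)V_L\dd L+o(1)\sup_LV_L\qquad(r\to0),
\end{equation}
uniformly in $x\in\Omega$ and $\mathcal H$.

\emph{Proof of (a):} Uniform convergence is \eqref{eq:freeze} with $V_L=\kappa_kr^k$. For the second claim, put $\psi_L(y)=\psi(y+L)$, and let $\chi_r$ be the uniform probability density on the centred ball of radius $r$ in $L^\perp$. Then
\[
h_r(x)-h(x)=\kappa_k\int_G(\psi_L*\chi_r-\psi_L)(x_L)\dd L.
\]
Let $g\in L^2(\Omega)$ have norm one, and extend it by zero. The Fourier transform of its marginal on $L^\perp$ is the restriction of $\hat g$ to $L^\perp$. Moreover, $\|\psi_L\|_{L^2(L^\perp)}\le C$ and $|\hat\chi_r(\xi)-1|\le C\min(1,r|\xi|)$. Plancherel's theorem, the Cauchy--Schwarz inequality and polar coordinates give
\[
\Big|\int g\,(h_r-h)\dd x\Big|^2
\le C\int_G\int_{L^\perp}|\hat g(\xi)|^2\min(1,r|\xi|)^2\dd\xi\dd L
\le C\int_{\R^d}|\hat g(\xi)|^2\,\frac{\min(1,r|\xi|)^2}{|\xi|^j}\dd\xi.
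\]
For $|\xi|\ge1$ the fraction is at most $r$, because $j\ge1$. The region $|\xi|\le1$ contributes $O(r^2)$, because $|\hat g|\le C$ and $j<d$. Taking the supremum over $g$ proves the claim.

\emph{Proof of (b):} In $L^\perp$, the union of the unit balls with centres $\varepsilon v_L$, $v\in S$, is star-shaped about $0$. Its radial function is $1+\varepsilon\max_{v\in S}\langle v,u\rangle+O(\varepsilon^2)$. Let $\mathcal H$ be the union in (b) with $[B(x,r)]$ removed. Then
\[
V_L=\varepsilon r^k\Big(\int\max_{v\in S}\langle v,u\rangle\,\sigma_L(\mathrm du)+O(\varepsilon)\Big),
\]
and \eqref{eq:freeze} gives the result.

\emph{Proof of (c):} A translate of $L$ can hit both balls only if $|(x-y)_L|\le2r$. For a unit vector $e$ and a Haar distributed $L$, the variable $|e_L|^2$ has the beta distribution with parameters $k/2$ and $j/2$. So these $L$ have measure at most $C(r/|x-y|)^k$, which proves \eqref{eq:cap}.

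By (a) and \eqref{eq:cap}, inequality \eqref{eq:minus} holds for $|x-y|\ge Ar$ if $A$ is a large constant. For $|x-y|\le Ar$ take $\mathcal H=[B(y,r)]\setminus[B(x,r)]$. Then
\[
cr^{k-1}|(y-x)_L|\le V_L\le Cr^{k-1}|y-x|.
\]
Since $\omega_k|v_L|\ge\int|\langle v,u\rangle|\,\sigma_L(\mathrm du)$, the claim follows from \eqref{eq:freeze} and \eqref{eq:nondeg}.
\end{proof}

\subsection{The local hyperplane tessellation}

For $x\in\Omega$, consider the Poisson process of hyperplanes $\{v:\langle v,u\rangle=t\}$, where $(u,t)\in\Sph\times(0,\infty)$ has intensity $\tau_x(\mathrm du)\dd t$. It is stationary because $\tau_x$ is even. Its cell $Z_x$ containing the origin satisfies
\[
\P(S\subset Z_x)=e^{-\Phi_x(S)}\qquad\text{for finite }S\ni0.
\]
We use the following facts from \cite[Sections 4.4 and 10.3]{SW}. If the directions of a stationary Poisson hyperplane process are not concentrated on a great subsphere, then its cells are almost surely bounded. The intensity of cells equals that of vertices, which is the volume of the associated zonoid. For our process this volume is $\alpha(x)$.

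Let $\prec$ be the lexicographic order. For $\delta>0$ and $0<R\le\infty$ put
\[
S_{\delta,R}=\{v\in\delta\Z^d:v\prec0,\ |v|\le R\},\qquad
\alpha_{\delta,R}(x)=\delta^{-d}\,\P(Z_x\cap S_{\delta,R}=\emptyset),
\]
and write $\alpha_\delta=\alpha_{\delta,\infty}$. For finite $R$, inclusion--exclusion gives
\begin{equation}\label{eq:IE}
\delta^d\alpha_{\delta,R}(x)=\sum_{S\subset S_{\delta,R}}(-1)^{|S|}e^{-\Phi_x(S\cup\{0\})}.
\end{equation}

\begin{lemma}[Counting cells on a grid]\label{lem:cells}
For fixed $\delta$, the continuous functions $\alpha_{\delta,R}$ converge to $\alpha_\delta$ uniformly on $\Omega$ as $R\to\infty$. Along $\delta=2^{-i}\to0$, we have $\alpha_\delta\to\alpha$ uniformly on $\Omega$.
\end{lemma}

\begin{proof}
Continuity follows from \eqref{eq:IE} and Lemma \ref{lem:basic}. By \eqref{eq:nondeg},
\[
0\le\delta^d(\alpha_{\delta,R}-\alpha_\delta)\le\sum_{v\in\delta\Z^d,\ |v|>R}e^{-c|v|}.
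\]
This proves the first claim and shows that $\alpha_\delta$ is continuous.

The number $\delta^d\alpha_\delta(x)$ is the probability that $0$ is the first point of $\delta\Z^d$ in its cell. Let $K$ be the typical cell and let $\zeta$ be an independent uniform point of $[0,1)^d$. Campbell's theorem gives
\begin{align*}
\delta^d\alpha_\delta(x)&=\alpha(x)\,\E\int_{\R^d}\ind\{0\text{ is the first point of }(K+y)\cap\delta\Z^d\}\dd y\\
&=\delta^d\alpha(x)\,\P\big((K+\delta\zeta)\cap\delta\Z^d\ne\emptyset\big).
\end{align*}
For the second equality, note that each class $y+\delta\Z^d$ for which $K+y$ meets the grid contains exactly one vector making the indicator equal to one. The last probability does not decrease when $\delta$ is halved, and it tends to $1$ because $K$ has interior points. Dini's theorem completes the proof.
\end{proof}

\section{Vacancy probabilities via correlation inequalities}\label{sec:vacancy}

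Given $r>0$, call a point $x$ \emph{vacant} if none of the $N$ flats hits $B(x,r)$. The next proposition is the only place where the two models are treated separately.

\begin{proposition}[Vacancy of finite sets]\label{prop:void}
Fix $\ell\in\mathbb N$ and $A>0$. In both models,
\[
\P(\text{all points of $S$ are vacant})=\big(1+O(n^{-1/(5k)})\big)\exp\Big(-N\nu\Big(\bigcup_{x\in S}[B(x,r)]\Big)\Big),
\]
uniformly over $S\subset\Omega$ with $|S|\le\ell$ and over $r>0$ with $Nr^k\le A\log n$.
\end{proposition}

We need two known inequalities. Let $E_i$ be finitely many events, each determined by a subset of a family of independent random variables. Write $i\sim i'$ if $i\ne i'$ and the two subsets intersect.
\begin{itemize}
\item \emph{The local lemma} \cite[Lemma 5.1.1]{AS}. If $z_i\in[0,1)$ and $\P(E_i)\le z_i\prod_{i'\sim i}(1-z_{i'})$ for all $i$, then $\P(\bigcap_iE_i^c)\ge\prod_i(1-z_i)$.
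\item \emph{Suen's inequality}, in Janson's form \cite[Theorem 2]{Jan98}. With $\delta_0=\max_i\sum_{i'\sim i}\P(E_{i'})$,
\begin{equation}\label{eq:Suen}
\P\Big(\bigcap_iE_i^c\Big)\le\exp\Big(-\sum_i\P(E_i)+e^{2\delta_0}\sum_{\{i,i'\}:\,i\sim i'}\P(E_i\cap E_{i'})\Big).
\end{equation}
\end{itemize}

If fewer than $m$ sample points span a flat passing unusually close to $x$, then many spanned $j$-flats pass close to $x$. We discard such clumps before applying \eqref{eq:Suen}. A correlation inequality and a restriction on the flats also appear in the first-order analysis of \cite{Wer26}. Write $D_I(x)=\dist(x,F_I)$.

\begin{lemma}[Conditioning on part of a tuple]\label{lem:partial}
Let $|I|=m$ and $\emptyset\ne H\subsetneq I$. For all $x\in\Omega$ and $r>0$,
\[
\P\big(D_I(x)\le r\mid X_i,\ i\in H\big)\le C\,r^kD_H(x)^{-k}
\qquad\text{and}\qquad
\E\,D_H(x)^{-k-1/2}\le C.
\]
\end{lemma}

\begin{proof}
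We may assume that $I=[m]$ and $H=[i]$. Put $A_l=\dist(X_l,\aff(x,X_1,\dots,X_{l-1}))$, so that $A_1=D_{[1]}(x)$. For $2\le l\le m$, computing the volume of the simplex with vertices $x,X_1,\dots,X_l$ in two ways gives
\[
D_{[l]}(x)\,\dist(X_l,F_{[l-1]})=D_{[l-1]}(x)\,A_l
\]
almost surely. Since $\dist(X_l,F_{[l-1]})\le\diam\Omega$, we obtain
\begin{equation}\label{eq:product}
D_I(x)\ge c\,D_H(x)\,A_{i+1}\cdots A_m,\qquad D_H(x)\ge c\,A_1\cdots A_i.
\end{equation}
The density $f$ is bounded and has bounded support, so
\[
\P(A_l\le t\mid X_1,\dots,X_{l-1})\le Ct^{d-l+1},\qquad t>0.
\]
For $l=m$ the exponent is $k$, and therefore
\[
\P(D_I(x)\le r\mid X_1,\dots,X_{m-1})\le Cr^k\big(D_H(x)A_{i+1}\cdots A_{m-1}\big)^{-k}.
\]
For $l<m$ the exponent is at least $k+1$, so $\E[A_l^{-p}\mid X_1,\dots,X_{l-1}]\le C$ for $p\in\{k,k+\frac12\}$. Integrating out $X_{m-1},\dots,X_{i+1}$ one at a time proves the first claim. The second follows in the same way from the second bound in \eqref{eq:product}.
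\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:void}]
Put $p=\nu(\bigcup_{x\in S}[B(x,r)])$. Then $p\le Cr^k$, so $Np=O(\log n)$. In the independent model the probability is $(1-p)^N=\exp(-Np+O(Np^2))$, which is enough.

In the spanned model, let $E_I$ be the event that $D_I(x)\le r$ for some $x\in S$. Each $I$ intersects at most $M=m\binom{n-1}{m-1}=m^2N/n$ other index sets, and $pM=O(n^{-1}\log n)$.

\emph{Lower bound:} For large $n$ we have $pM\le\frac14$. The number $z=p(1+4pM)$ then satisfies
\[
z(1-z)^M\ge p(1+4pM)(1-2pM)\ge p.
\]
By the local lemma,
\[
\P\Big(\bigcap_IE_I^c\Big)\ge(1-z)^N=\exp\big(-Np+O(n^{-1}\log^2n)\big).
\]

\emph{Upper bound:} Put $\eta=n^{-1/(2k)}$ and
\[
E_I'=\bigcup_{x\in S}\big\{D_I(x)\le r\text{ and }D_H(x)\ge\eta\text{ for all }\emptyset\ne H\subsetneq I\big\}\subset E_I.
\]
Both parts of Lemma \ref{lem:partial} together give
\[
\P(E_I\setminus E_I')\le Cr^k\sum_{x\in S}\sum_H\E\big[D_H(x)^{-k}\ind\{D_H(x)<\eta\}\big]\le Cr^k\eta^{1/2}.
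\]
Hence $\sum_I\P(E_I')\ge Np-O(n^{-1/(4k)}\log n)$.

Let $I\ne I'$ have non-empty intersection $H$. The first part of the lemma gives
\[
\P(E'_{I'}\mid X_i,\ i\in I)\le C\sum_{x\in S}r^kD_H(x)^{-k}\ind\{D_H(x)\ge\eta\}\le Cr^kn^{1/2}.
\]
So the sum of $\P(E_I'\cap E_{I'}')$ over all such pairs is at most $CNpMr^kn^{1/2}=O(n^{-1/2}\log^2n)$. We apply \eqref{eq:Suen} to the events $E_I'$, for which $\delta_0\le pM$, and obtain
\[
\P\Big(\bigcap_IE_I^c\Big)\le\P\Big(\bigcap_I(E_I')^c\Big)\le\exp\big(-Np+O(n^{-1/(5k)})\big).\qedhere
\]
\end{proof}

\section{Covering a grid via factorial moments}\label{sec:grid}

Everything in this section applies to both models.

\subsection{The centring}

Recall that $h_*=\min_\Omega h>0$. For $T>0$ define
\begin{equation}\label{eq:J}
J(T)=\int_\Omega\alpha(x)e^{-T(h(x)-h_*)}\dd x,\qquad
\Lambda_n(T)=N^{d/k}\,T^{d-d/k}\,e^{-Th_*}J(T).
\end{equation}
For every $\varepsilon>0$ the set $\{h\le h_*+\varepsilon\}$ has positive volume. Hence $\log J(T)=o(T)$ as $T\to\infty$. Also, the probability measure proportional to $\alpha e^{-Th}\dd x$ gives this set a mass tending to $1$. Therefore $J(T+t)/J(T)\to1$ for every fixed $t\in\R$.

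The function $\Lambda_n$ is continuous and tends to $0$ at infinity, while $\Lambda_n(T)\to\infty$ as $n\to\infty$ for fixed $T$. So for large $n$ the equation $\Lambda_n(T)=1$ has a largest solution $T_n$, and $T_n\to\infty$. Taking logarithms,
\begin{equation}\label{eq:Tn}
h_*T_n=\frac dk\log N+\Big(d-\frac dk\Big)\log T_n+\log J(T_n),\qquad\text{whence}\qquad h_*T_n\sim\frac{md}k\log n.
\end{equation}

Fix $s\in\R$ and put
\begin{equation}\label{eq:scales}
T=T_n+s/h_*,\qquad r=(T/N)^{1/k},\qquad w=r/T.
\end{equation}
From now on vacancy refers to this radius $r=n^{-m/k+o(1)}$. By the above,
\begin{equation}\label{eq:mean}
w^{-d}\int_\Omega\alpha\,e^{-Th}\dd x=\Lambda_n(T)\longrightarrow e^{-s}.
\end{equation}

\subsection{Poisson approximation}

\begin{proposition}[Covering a grid]\label{prop:grid}
Fix $s\in\R$ and $\delta>0$, and let $\Gamma=\Omega\cap\delta w\Z^d$. Then
\[
\P(\text{no point of $\Gamma$ is vacant})=\exp\Big(-w^{-d}\int_\Omega\alpha_\delta\,e^{-Th}\dd x\Big)+o(1).
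\]
\end{proposition}

\begin{proof}
Since $\alpha$ is bounded away from zero, \eqref{eq:mean} gives
\begin{equation}\label{eq:bounded}
w^{-d}\int_\Omega e^{-Th}\dd x=O(1).
\end{equation}
Passing to subsequences, we may assume that $w^{-d}\int_\Omega\alpha_\delta e^{-Th}\dd x\to\lambda\in[0,\infty)$.

Put $q(x)=e^{-Th_r(x)}$. By Proposition \ref{prop:void}, the point $x$ is vacant with probability $(1+o(1))q(x)$. We have $w^{-d}e^{-Th_*}=\Lambda_n(T)/J(T)=n^{o(1)}$, so Lemma \ref{lem:balls}(a) yields
\begin{equation}\label{eq:qmax}
\sup_\Omega q\le w^dn^{o(1)}.
\end{equation}

\emph{Step 1: Separated cubes.}
Tile $\R^d$ by cubes of side $r^{1/2}$, keep those contained in $\Omega$, and shrink each about its centre to side $r^{1/2}-r^{3/4}$. Let $\mathcal Q$ be the resulting family and $\Gamma'=\Gamma\cap\bigcup_{Q\in\mathcal Q}Q$. Distinct cubes of $\mathcal Q$ are at distance at least $r^{3/4}$, and each is at distance at least $r^{3/4}/2$ from $\partial\Omega$.

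A point of $\Gamma\setminus\Gamma'$ lies in one of the removed corridors or within distance $\sqrt{dr}$ of $\partial\Omega$. Since $\Omega$ is convex and $w=o(r^{3/4})$, we get $|\Gamma\setminus\Gamma'|=O(r^{1/4}w^{-d})$. By \eqref{eq:qmax},
\begin{equation}\label{eq:small}
\P(\text{some point of $\Gamma\setminus\Gamma'$ is vacant})\to0,\qquad
\max_{Q\in\mathcal Q}\sum_{x\in\Gamma\cap Q}q(x)\to0.
\end{equation}

\emph{Step 2: Sums over the grid.}
We claim that, for every continuous function $g$ on $\Omega$,
\begin{equation}\label{eq:Riemann}
\delta^d\sum_{x\in\Gamma'}g(x)q(x)=w^{-d}\int_\Omega g\,e^{-Th}\dd x+o(1).
\end{equation}
On the set where $|h_r-h|\le r^{1/4}$ we have $q=(1+o(1))e^{-Th}$. By Lemma \ref{lem:balls}(a), the rest of $\Omega$ has volume $O(r^{1/2})$, and both functions are at most $w^dn^{o(1)}$ there. Together with \eqref{eq:bounded}, this shows that $w^{-d}\int_\Omega|q-e^{-Th}|\dd x\to0$.

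Next let $x\in\Omega$ and $y=x+wv\in\Omega$ with $|v|\le\sqrt d\,\delta$. Apply Lemma \ref{lem:balls}(b) with $\varepsilon=1/T$ to $[B(x,r)]\cup[B(y,r)]$, once from $x$ and once from $y$. This gives
\[
Th_r(x)+\Phi_x(\{0,v\})=Th_r(y)+\Phi_y(\{0,-v\})+o(1).
\]
Since $\tau_x$ is even and uniformly continuous in $x$, we get $q(y)=(1+o(1))q(x)$ uniformly. The cubes $x+[0,\delta w)^d$, $x\in\Gamma'$, are disjoint subsets of $\Omega$ and cover it up to volume $O(r^{1/4})$. That remainder is negligible by \eqref{eq:qmax}, so \eqref{eq:Riemann} follows. In particular,
\begin{equation}\label{eq:sumq}
\sum_{x\in\Gamma'}q(x)=O(1).
\end{equation}

\emph{Step 3: First points of clusters.}
Fix $R<\infty$. For $x\in\Gamma'$, let $I_x$ be the indicator that $x$ is vacant and that no point of $x+wS_{\delta,R}$ is vacant. For large $n$ all these points belong to $\Gamma$. Put
\[
Y_Q=\sum_{x\in\Gamma\cap Q}I_x,\qquad Y=\sum_{Q\in\mathcal Q}\ind\{Y_Q\ge1\}.
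\]
If $\Gamma$ has vacant points and all of them lie in $\Gamma'$, then the lexicographically first one has $I_x=1$. By \eqref{eq:small},
\begin{equation}\label{eq:Yzero}
\P(\text{no point of $\Gamma$ is vacant})=\P(Y=0)+o(1).
\end{equation}

Fix an integer $p\ge1$ and points $x_1,\dots,x_p\in\Gamma'$ in distinct cubes. By inclusion--exclusion,
\[
\E\prod_{i=1}^pI_{x_i}=\sum_{S_1,\dots,S_p\subset S_{\delta,R}}(-1)^{|S_1|+\dots+|S_p|}\ \P\Big(\text{all points of }\bigcup_{i=1}^p\big(x_i+w(S_i\cup\{0\})\big)\text{ are vacant}\Big).
\]
Points belonging to different indices $i$ are at distance at least $r^{3/4}/2$. By \eqref{eq:cap}, the flats passing within distance $r$ of two such points have $N\nu$-measure $O(Tr^{k/4})=o(1)$. Proposition \ref{prop:void} and Lemma \ref{lem:balls}(b) therefore show that the last probability is
\[
(1+o(1))\prod_{i=1}^pq(x_i)\,e^{-\Phi_{x_i}(S_i\cup\{0\})}.
\]
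The number of terms is bounded, so \eqref{eq:IE} gives, uniformly in the points,
\[
\E\prod_{i=1}^pI_{x_i}=\Big(\prod_{i=1}^p\delta^d\alpha_{\delta,R}(x_i)+o(1)\Big)\prod_{i=1}^pq(x_i).
\]
We sum over $x_1,\dots,x_p$. On the right-hand side, dropping the condition that the cubes be distinct changes the sum by $o(1)$, by \eqref{eq:small} and \eqref{eq:sumq}. Thus \eqref{eq:Riemann} gives
\begin{equation}\label{eq:mainterm}
\sum_{Q_1,\dots,Q_p\text{ distinct}}\E[Y_{Q_1}\cdots Y_{Q_p}]=\Big(w^{-d}\int_\Omega\alpha_{\delta,R}\,e^{-Th}\dd x\Big)^p+o(1).
\end{equation}

\emph{Step 4: Two clusters in one cube.}
For non-negative integers $y_1,\dots,y_p$,
\[
0\le\prod_iy_i-\prod_i\ind\{y_i\ge1\}\le\sum_iy_i(y_i-1)\prod_{l\ne i}y_l.
\]
If $x\ne y$ and $I_x=I_y=1$, then $|x-y|>Rw$. Hence the left-hand side of \eqref{eq:mainterm} differs from the factorial moment $\E(Y)_p=\E[Y(Y-1)\cdots(Y-p+1)]$ by at most
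\begin{equation}\label{eq:error}
p\sum\P(x,y,x_2,\dots,x_p\text{ are vacant}).
\end{equation}
Here $x,x_2,\dots,x_p\in\Gamma'$ lie in distinct cubes, and $y\in\Gamma'$ lies in the cube of $x$ and satisfies $|x-y|>Rw$. As in Step 3, each probability equals
\[
(1+o(1))\,q(x)q(x_2)\cdots q(x_p)\,b(x,y),\qquad b(x,y)=\exp\big(-N\nu([B(y,r)]\setminus[B(x,r)])\big).
\]
For fixed $x$ we sum $b(x,y)$ over three ranges of $y$.
\begin{itemize}
\item If $Rw<|x-y|\le r$, then $b(x,y)\le e^{-c|x-y|/w}$ by \eqref{eq:minus}. These points contribute at most $\varepsilon_R:=\sum_{v\in\delta\Z^d,\,|v|>R}e^{-c|v|}$.
\item If $r<|x-y|\le rT$, then $b(x,y)\le e^{-cT}$ by \eqref{eq:minus}. There are $O(T^{2d})$ such points, so they contribute $o(1)$.
\item If $|x-y|>rT$, then $b(x,y)\le q(y)\exp(CT^{1-k})\le Cq(y)$ by \eqref{eq:cap}. These points lie in a single cube, so they contribute $o(1)$ by \eqref{eq:small}.
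\end{itemize}
By \eqref{eq:sumq}, the expression \eqref{eq:error} is at most $C\varepsilon_R+o(1)$. Neither $C$ nor the constant $c$ in $\varepsilon_R$ depends on $R$.

\emph{Step 5: Conclusion.}
Steps 3 and 4, Lemma \ref{lem:cells} and \eqref{eq:bounded} show that, for every $p$,
\[
\lim_{R\to\infty}\limsup_{n\to\infty}\big|\E(Y)_p-\lambda^p\big|=0.
\]
By a diagonal argument we can let $R=R_n\to\infty$ so slowly that \eqref{eq:Yzero} remains valid and $\E(Y)_p\to\lambda^p$ for all $p$. By the method of moments, $Y$ converges in distribution to a Poisson variable with mean $\lambda$. Hence $\P(Y=0)\to e^{-\lambda}$.
\end{proof}

\section{Summary and discussion of the results}\label{sec:summary}

\begin{extended}[Main result]
Let $h$ and $\alpha$ be given by \eqref{eq:halpha}. For large $n$, let $T_n$ be the largest solution of
\[
N^{d/k}\,T^{d-d/k}\int_\Omega\alpha(x)e^{-Th(x)}\dd x=1.
\]
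\begin{itemize}
\item[(a)] For every $s\in\R$,
\[
\lim_{n\to\infty}\P\big(h_*(N\rho_n^k-T_n)\le s\big)=\lim_{n\to\infty}\P\big(h_*(N(\rho_n^{\rm ind})^k-T_n)\le s\big)=\exp(-e^{-s}).
\]
Theorem \ref{thm:main} holds with $\theta_n=h_*T_n-\frac{md}k\log n$.
\item[(b)] Suppose that the integral $J$ in \eqref{eq:J} satisfies $J(T)\sim AT^{-a}(\log T)^{-b}$ as $T\to\infty$, with $A>0$ and $a,b\in\R$. Then
\[
\theta_n=\Big(d-\frac dk-a\Big)\log\Big(\frac{md}{kh_*}\log n\Big)-b\log\log\log n+\log A-\frac dk\log m!+o(1).
\]
\end{itemize}
\end{extended}

\begin{proof}
Let $\rho$ be the covering radius in either model, and put $W_n=h_*(N\rho^k-T_n)$. Fix $s\in\R$ and $\delta\in(0,1]$, and use the notation of Section \ref{sec:grid}.

Choose a ball $B(z,r_0)\subset\Omega$. For $x\in\Omega$ and $t=\sqrt d\,\delta w/r_0\le1$, the ball $(1-t)x+tB(z,r_0)$ lies in $\Omega$ and contains a grid point. So every point of $\Omega$ is within distance $C\delta w$ of $\Gamma$, with $C$ independent of $\delta$. The distance to the union of the flats is $1$-Lipschitz, and hence
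\[
\{\rho\le r\}\subset\{\text{no point of $\Gamma$ is vacant}\}\subset\{\rho\le r+C\delta w\}.
\]
We have $Nr^k=T$ and $N(r+C\delta w)^k=T(1+C\delta/T)^k=T+O(\delta)$. Thus, for large $n$ and a constant $C'$ independent of $\delta$,
\[
\P(W_n\le s)\le\P(\text{no point of $\Gamma$ is vacant})\le\P(W_n\le s+C'\delta).
\]
Let first $n\to\infty$ and then $\delta=2^{-i}\to0$. By Proposition \ref{prop:grid}, Lemma \ref{lem:cells} and \eqref{eq:mean}, the upper and lower limits of the middle term both tend to $\exp(-e^{-s})$. Therefore
\[
\limsup_{n\to\infty}\P(W_n\le s)\le\exp(-e^{-s})\le\liminf_{n\to\infty}\P(W_n\le s+\varepsilon)
\]
for all $s$ and all $\varepsilon>0$. This proves the convergence in (a).

Since $n^m/m!=N(1+O(1/n))$ and $N\rho^k=O(\log n)$ in probability, we may replace $N$ by $n^m/m!$. The estimate $\theta_n=o(\log n)$ and part (b) follow from \eqref{eq:Tn}.
\end{proof}

\paragraph{Comparison with known results:}
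For continuous densities, \cite[Theorem B]{Wer26} locates $n^m\rho_n^k$ up to an error $o(\log n)$. For Lipschitz densities, \cite[Theorem C]{Wer26} reduces the error to $O(\log\log n)$. The theorem above identifies the fluctuations of order one for every continuous density. Combined with the second of these results, it shows that $\theta_n=O(\log\log n)$ when $f$ is Lipschitz on $\Omega$, as Werman expected. Proposition \ref{prop:void} holds for all $j$, so clumps affect neither the centring nor the limit, even when $j<d/2$.

\section{Application to the ball}\label{sec:ball}

\begin{corollary}[Uniform points in a ball]
Let $f$ be the uniform density on $\Omega=B(0,1)$. For every $1\le j\le d-1$ there is a constant $c_{d,j}\in\R$ such that
\[
\theta_n=\Big(d-1-\frac d{d-j}\Big)\log\log n+c_{d,j}+o(1).
\]
In particular, for lines in the unit disc,
\[
\lim_{n\to\infty}\P\Big(\frac{32}{9\pi^2}\,n^2\rho_n-4\log n+\log\log n\le s\Big)=\exp\Big(-\frac{35}{432\pi^2}\,e^{-s}\Big).
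\]
\end{corollary}

\begin{proof}
For $y\in L^\perp$ with $|y|\le1$, the section $\Omega\cap(y+L)$ is a $j$-dimensional ball of radius $\sqrt{1-|y|^2}$. Since $jm+jk=j(d+1)$, scaling in \eqref{eq:psi} gives $\psi(y+L)=c(1-|y|^2)^{j(d+1)/2}$. Fix a unit vector $e$. Then $h(x)=\tilde h(|x|)$, where
\[
\tilde h(t)=c\,\kappa_k\int_G(1-t^2|e_L|^2)^{j(d+1)/2}\dd L.
\]
This function is continuously differentiable on $[0,1]$, and $\tilde h'<0$ on $(0,1]$. The function $\alpha$ is radial and continuous. Laplace's method gives
\[
J(T)\sim\frac{\omega_d\,\alpha(e)}{|\tilde h'(1)|\,T},
\]
so part (b) of the extended theorem applies with $a=1$ and $b=0$.

For the disc, $\psi(y+L)=\frac8{3\pi}(1-|y|^2)^{3/2}$. Hence
\[
\tilde h(t)=\frac{16}{3\pi^2}\int_0^\pi(1-t^2\cos^2\varphi)^{3/2}\dd\varphi,\qquad h_*=\frac{64}{9\pi^2},\qquad\tilde h'(1)=-\frac{32}{3\pi^2}.
\]
In terms of the angle $\varphi\in[0,2\pi)$ measured from $e$, the measure $\tau_e$ has density $\frac8{3\pi^2}|\sin\varphi|^3$. By Lemma \ref{lem:integral},
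\[
\alpha(e)=\frac18\Big(\frac8{3\pi^2}\Big)^2\cdot4\cdot\frac{35\pi}{128}=\frac{35}{36\pi^3}.
\]
Thus $J(T)\sim35/(192\,T)$, and $\theta_n=-\log\log n+\log\frac{35}{432\pi^2}+o(1)$.
\end{proof}

\section{Applications to lines spanned by uniform points}\label{sec:lines}

In this section $j=1$ and $f=\ind_\Omega/|\Omega|$, where $|\Omega|$ is the volume of $\Omega$. Let $a_x(u)=\max\{t\ge0:x+tu\in\Omega\}$. For a line $E$ meeting $\Omega$ in a chord of length $\ell$, formula \eqref{eq:psi} gives $\psi(E)=\omega_d\,\ell^{d+1}/(d(d+1)|\Omega|^2)$. Hence
\[
h(x)=\gamma\int_{\Sph}\big(a_x(u)+a_x(-u)\big)^{d+1}\dd u,\qquad\gamma=\frac{\kappa_{d-1}}{d(d+1)|\Omega|^2}.
\]
Put $U(x)=\int_\Omega|z-x|\dd z$. In polar coordinates, $\int a_x^d\dd u=d|\Omega|$ and $\int a_x^{d+1}\dd u=(d+1)U(x)$. Expanding the power, we get
\begin{equation}\label{eq:split}
h=2(d+1)\gamma\,U+\gamma V,\qquad V(x)=\sum_{i=1}^d\binom{d+1}i\int_{\Sph}a_x(u)^ia_x(-u)^{d+1-i}\dd u.
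\end{equation}

\subsection{General convex bodies}

Werman \cite{Wer26} verified the statement of Problem 8 for balls and for lines in a square. For lines it holds in every convex body.

\begin{theorem}[The minimizers lie on the boundary]\label{thm:boundary}
On $\partial\Omega$ we have $h=2(d+1)\gamma\,U$. For every $x\in\Omega$,
\[
h(x)\ge\min_{\partial\Omega}h+\frac{2(d-1)\kappa_{d-1}}{d\,|\Omega|}\dist(x,\partial\Omega).
\]
Thus the minimizers of $h$ are exactly the boundary points with the smallest mean distance to a uniform point of $\Omega$.
\end{theorem}

\begin{proof}
Let $y\in\partial\Omega$ and fix a supporting hyperplane at $y$. Unless $u$ is parallel to it, $a_y(u)a_y(-u)=0$. So $V(y)=0$.

Now let $x\in\Omega$, let $y$ be a nearest boundary point, and put $t=|x-y|$. Then $a_x\ge t$. Keeping only the terms $i=1$ and $i=d$ in \eqref{eq:split} gives $V(x)\ge2(d+1)d|\Omega|t$. Also $U(x)\ge U(y)-|\Omega|t$. Hence $h(x)\ge h(y)+2(d+1)(d-1)\gamma|\Omega|t$, as claimed.
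\end{proof}

\subsection{Polytopes}

\begin{corollary}[Lines in a polytope]
Let $\Omega$ be a convex polytope. There is a constant $c_\Omega\in\R$ such that
\[
\theta_n=\Big(\frac{d-1}2-\frac d{d-1}\Big)\log\log n-\log\log\log n+c_\Omega+o(1).
\]
\end{corollary}

\begin{proof}
By part (b) of the extended theorem, it is enough to show that $J(T)\sim AT^{-(d+1)/2}(\log T)^{-1}$ for some $A>0$.

\emph{The minimizers.}
The Hessian of $z\mapsto|z|$ is $|z|^{-1}$ times the projection onto $z^\perp$, and it is locally integrable. Therefore $U$ is of class $C^2$ on $\R^d$, with positive definite Hessian. Its global minimizer is an interior point of $\Omega$. Indeed, through any other point there is a hyperplane with $\Omega$ on one side, and $U$ has a negative derivative in the normal direction pointing to that side.

Let $y_*\in\partial\Omega$ minimize $h$. By Theorem \ref{thm:boundary}, the convex open set $\{U<U(y_*)\}$ misses $\partial\Omega$. It contains an interior point of $\Omega$, so it is contained in $\Omega$. Its boundary is smooth at $y_*$, and hence $\Omega$ has only one supporting hyperplane at $y_*$. Thus $y_*$ lies in the relative interior of a facet $P$. By strict convexity of $U$, each facet contains at most one minimizer.

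\emph{The profile near a facet.}
Let $e$ be the inner unit normal of $P$. Write $x=y+te$, where $y$ ranges over a small neighbourhood of $y_*$ in $P$. We claim that, uniformly in $y$,
\begin{equation}\label{eq:tlogt}
V(y+te)=\Big(2d(d+1)\int_P|z-y|\dd z+o(1)\Big)\,t\log\frac1t\qquad(t\downarrow0).
\end{equation}
By symmetry, $V(x)$ is twice the corresponding integral over $\{\langle u,e\rangle<0\}$. On this hemisphere write $u=-\xi e+\sqrt{1-\xi^2}\,v$, with $\xi\in(0,1)$ and $v\in\Sph\cap e^\perp$. Then $\mathrm du=(1-\xi^2)^{(d-3)/2}\dd\xi\dd v$.

We have $a_x(u)\le\min(t/\xi,\diam\Omega)$, so the terms with $i\ge2$ in \eqref{eq:split} contribute $O(t)$. Consider the term $i=1$ and fix a small $\varepsilon>0$. For a large constant $C$ we have $a_x(u)=t/\xi$ whenever $\xi\ge Ct$. The ranges $\xi\le Ct$ and $\xi\ge\varepsilon$ contribute $O(t/\varepsilon)$. The length $a_x(-u)$ is determined by the facets other than $P$, and it tends uniformly to $a_y(-v)$ as $t,\xi\to0$. We integrate over $Ct<\xi<\varepsilon$, then let $t\to0$ and $\varepsilon\to0$. This gives
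\[
\frac{V(y+te)}{t\log(1/t)}\longrightarrow2(d+1)\int_{\Sph\cap e^\perp}a_y(v)^d\dd v=2d(d+1)\int_P|z-y|\dd z,
\]
which is \eqref{eq:tlogt}.

\emph{Laplace's method.}
We have $U(y+te)=U(y)+O(t)$, and $y_*$ is a non-degenerate minimum of $U$ on $P$. By \eqref{eq:split} and \eqref{eq:tlogt}, there are a positive definite quadratic form $Q$ on $e^\perp$ and a number $\beta>0$ such that
\[
h(y+te)-h_*=(1+o(1))\Big(Q(y-y_*)+\beta t\log\frac1t\Big)\qquad(y\to y_*,\ t\downarrow0).
\]
The integral of $e^{-TQ}$ over a neighbourhood of $0$ in $e^\perp$ is asymptotic to a positive multiple of $T^{-(d-1)/2}$. For fixed $t_0\in(0,1/e)$,
\[
\int_0^{t_0}\exp\Big(-T\beta t\log\frac1t\Big)\dd t\sim\frac1{\beta T\log T}.
\]
Outside small neighbourhoods of the finitely many minimizers, the integrand of $J$ is exponentially small. Since $\alpha$ is continuous and positive, summing over the minimizers and letting the neighbourhoods shrink gives the required asymptotics.
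\end{proof}

\appendix

\section{An integral for the disc}

\begin{lemma}\label{lem:integral}
We have
\[
\int_0^\pi\int_0^\pi|\sin(\varphi-\varphi')|\sin^3\varphi\,\sin^3\varphi'\dd\varphi'\dd\varphi=\frac{35\pi}{128}.
\]
\end{lemma}

\begin{proof}
The integral equals $2\int_0^\pi g(\varphi)\sin^3\varphi\dd\varphi$, where $g(\varphi)=\int_0^\varphi\sin(\varphi-\varphi')\sin^3\varphi'\dd\varphi'$. This function solves $g''+g=\sin^3$ with $g(0)=g'(0)=0$, so
\[
g(\varphi)=-\tfrac38\,\varphi\cos\varphi+\tfrac1{32}\sin3\varphi+\tfrac9{32}\sin\varphi.
\]
The integrals of $\varphi\cos\varphi$, $\sin3\varphi$ and $\sin\varphi$ against $\sin^3\varphi$ over $[0,\pi]$ are $-3\pi/32$, $-\pi/8$ and $3\pi/8$. The total is $2(9-1+27)\pi/256=35\pi/128$.
\end{proof}

\end{document}
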